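\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\X}{\mathbb X}
\newcommand{\Lo}{\mathbf L}
\newcommand{\Qo}{\mathbf Q}
\newcommand{\Fo}{\mathbf F}
\newcommand{\D}{\mathcal D}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Stability and Iterative Reconstruction in Photoacoustic\\ Tomography with Unknown Sound Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

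\begin{document}
\maketitle

\begin{abstract}
We study the recovery of both the sound speed and the initial pressure from one photoacoustic measurement. This problem is commonly regarded as unstable, because its linearization at a smooth source has no estimate in any Sobolev scale. We show that for almost every source of finite Sobolev smoothness it is nearly Lipschitz stable. The source has to satisfy an explicit microlocal condition: sufficiently many geodesics must carry its singularities. Under this condition and standard geometric hypotheses, we prove a conditional stability estimate with any H\"older exponent below one. The estimate covers complete and limited view data and assumes no relation between the two unknowns. It is global when the data are complete and the true speed is simple. For smooth sources, no exponent above $1/2$ is possible. As a consequence, a regularized Gauss--Newton iteration converges locally and superlinearly to both unknowns.
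\end{abstract}

\section{Introduction}

Photoacoustic tomography (PAT) images tissue by recording the pressure wave that a short light pulse sets off. Let $c$ be the sound speed, $n=c^{-2}$, and $f$ the initial pressure, also called the source. The wave solves
\begin{equation}\label{E:wave}
\left\{\begin{array}{ll} n(x)\,p_{tt}-\Delta p=0, & (x,t)\in\R^d\times\R,\\[3pt]
p(x,0)=f(x),\quad p_t(x,0)=0, & x\in\R^d,\end{array}\right.
\end{equation}
and the detectors record $\Lo_nf:=p|_\Gamma$, where $\Gamma=S\times[0,T]$.

The following conventions hold throughout. The dimension is $d\ge2$. The domain $\Om$ is bounded, smooth and strictly convex, and $S\subset\pd\Om$ is closed with nonempty interior. We fix an open set $\Om_0\Subset\Om$ and a compact set $K\subset\Om_0$. An \emph{index} is a bounded function $n$ that has a positive lower bound and equals $1$ outside $K$. Sources are real and belong to $\X_s:=\{f\in H^s(\R^d):\operatorname{supp}f\subset\overline\Om_0\}$. Geodesics refer to the metric $n\,dx^2$ and have unit speed. A smooth index is \emph{nontrapping} if every geodesic leaves $\overline\Om$. It is \emph{simple} if any two points of $\overline\Om$ are joined by a unique geodesic, depending smoothly on the end points.

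For known $n$, the recovery of $f$ is well understood. Stefanov and Uhlmann \cite{SU09} proved Lipschitz stability under the visibility condition. Haltmeier and Nguyen \cite{HN} derived from this the linear convergence of the Landweber and conjugate gradient methods, also for limited view data. In practice, however, the speed is not known, and one faces the \emph{joint problem}.

\begin{prob}\label{P}
Recover both $n$ and $f$ from the single function $\Lo_nf$.
\end{prob}

We show that the stability of Problem~\ref{P} depends on the singularities of the source. Two situations have to be distinguished.
\begin{enumerate}[label=(\roman*)]
\item The source is \textbf{smooth}. Then the linearized problem is unstable in all Sobolev norms \cite{SU13}. The nonlinear problem has no H\"older estimate with exponent above $1/2$, however smooth the admissible speeds are (Proposition~\ref{P:smooth}).
\item The source is \textbf{rough} along sufficiently many geodesics (Definition~\ref{D:rough}). Then, under the usual hypotheses for the two underlying linear problems, we prove for every $\theta<1$ that
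\[
\|\tilde n-n\|_{L^\infty}+\|\tilde f-f\|_{L^2}\le C\,\|\Lo_{\tilde n}\tilde f-\Lo_nf\|_{L^2(\Gamma)}^{\theta},
\]
where $\tilde n$ is bounded in a high norm and $\tilde f$ is bounded in $H^1$. Theorem~\ref{T:local} gives this estimate for $\tilde n$ near $n$ and allows limited view data. Theorem~\ref{T:global} removes the closeness for complete data and simple $n$.
\end{enumerate}
The second situation is the typical one. For every finite $s\ge1$, almost every $f\in\X_s$ is rough. It is enough that roughness of arbitrarily small amplitude be present in a thin layer around $K$. Since $\theta$ can be taken close to $1$, the estimate also yields a convergent iterative method for Problem~\ref{P} (Theorem~\ref{T:GN}).

Uniqueness for Problem~\ref{P} has been proved under structural conditions on the unknowns, such as radial symmetry \cite{FH}, harmonicity \cite{LU,KM}, monotonicity \cite{KU}, or a constitutive relation between speed and source \cite{Mo}. Related passive problems in one dimension and on compact manifolds are treated in \cite{Fe,FK}. Stability is known when $f$ is given \cite{SU13b}, when the two unknowns are tied by an a priori inequality \cite{Ac}, and when the speed is piecewise constant with a ball as inclusion \cite{KL}; see also the recent preprint \cite{MZ}. We are not aware of an earlier stability estimate, or convergence theorem, for a general smooth speed and an unrelated unknown source.

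The closest work in spirit is that of Helin, Lassas and Oksanen \cite{HLO}, who recover the scattering relation from one wave generated by a known, highly singular source. Unlabeled point sources are used in \cite{ISTU}. Here the source is unknown and can have any finite smoothness. Several of our steps adapt known ideas. The adjoint wave equation with a source on $\pd\Om$ is the one studied in \cite{HN}. Interpolation is used to absorb a quadratic remainder as in \cite{SUlin}. The volume comparison in the proof of Theorem~\ref{T:global} comes from conformal boundary rigidity \cite{MR,Cr}, and the translation argument preceding it resembles the use of antipodal points in \cite{AQ}. The iteration is a variant of Nesterov's modified Gauss--Newton scheme \cite{Ne}. That H\"older stability leads to convergence of iterative methods was shown in \cite{dHQS}.

Section~\ref{S:forward} contains estimates for the forward operator and our hypotheses. Section~\ref{S:stab} proves stability, and Section~\ref{S:iter} analyzes the iteration. Two facts about wave packets are proved in the appendices.

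\section{The forward operator for the joint problem}\label{S:forward}

We write $\|\cdot\|_k$ for the norm of $W^{k,\infty}(\R^d)$ and $\la u,v\ra=\int u\bar v\,dx$. For $k,s\ge1$, the a priori class is
\[
\D_{k,s}(M):=\{(n,f): n\text{ is an index},\ n\ge M^{-1},\ \|n\|_k\le M,\ f\in\X_s,\ \|f\|_{H^s}\le M\}.
\]
It is convex, and compact in the norm of $L^\infty\times L^2$.

\subsection{Energy and trace estimates}

The operator $A=-n^{-1}\Delta$ is self-adjoint on $L^2(n\,dx)$, and the solution of \eqref{E:wave} is $p=\cos(t\sqrt A)f$. In particular, $p$ is even in $t$. Put
\[
\|u\|_*:=\sup_{0\le t\le T}\|u(t)\|_{L^2(\R^d)}+\|u\|_{L^2(\pd\Om\times(0,T))}.
\]

\begin{lemma}\label{L:energy}
Let $n$ be an index with $M^{-1}\le n\le M$. Let $e\in\X_0$, and let $G\in C([0,T];L^2)$ be supported in $K$ with $G(0)=0$. The solution of
\[
nu_{tt}-\Delta u=G_t,\qquad u(0)=e,\quad u_t(0)=0,
\]
satisfies $\|u\|_*\le C_M\big(\|e\|_{L^2}+\sup_t\|G(t)\|_{L^2}\big)$.
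\end{lemma}

\begin{proof}
The formula $u(t)=\cos(t\sqrt A)e+\int_0^t\cos((t-s)\sqrt A)\,n^{-1}G(s)\,ds$ bounds $\sup_t\|u(t)\|_{L^2}$. Take $\beta\in C_0^\infty(\Om)$ equal to $1$ near $\overline\Om_0$. Then $(1-\beta)u$ has zero Cauchy data and solves the constant speed wave equation with right side $[\Delta,\beta]u$. This right side is supported in $\operatorname{supp}\beta$, and its $H^{-1}$ norm is at most $C\|u(t)\|_{L^2}$. Straight lines through $\operatorname{supp}\beta$ cross $\pd\Om$ transversally. Hence, on distributions supported there, the map
\[
\phi\mapsto |D|^{-1}\sin(t|D|)\phi\,\big|_{\pd\Om\times(0,T)}
\]
is a sum of two Fourier integral operators of order $-1$ associated with canonical graphs, as in \cite[Proposition 3]{SU09}. It is therefore bounded from $H^{-1}$ to $L^2$. Duhamel's formula now bounds the trace.
\end{proof}

Let $p,\tilde p$ be the waves for $(n,f)$ and $(\tilde n,\tilde f)$, with both indices between $M^{-1}$ and $M$. Lemma~\ref{L:energy} with $G=-(\tilde n-n)\tilde p_t$ and conservation of energy give
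\begin{equation}\label{E:lip}
\|\tilde p-p\|_*\le C_M\big(\|\tilde f-f\|_{L^2}+\|\tilde n-n\|_0\,\|\tilde f\|_{H^1}\big).
\end{equation}

\subsection{Visibility and roughness}

Let $n$ be a smooth index. For $z=(x,\xi)\in\Om_0\times\Sp$, let $\gamma_z$ be the geodesic that starts at $x$ in the direction $\xi$. It leaves $\Om$ at most once in each time direction, and does so transversally. We call $z$ \emph{doubly visible} if $\gamma_z$ reaches the interior of $S$ both at a time in $(0,T)$ and at a time in $(-T,0)$. This is an open condition. For such $z$ and for $m$ supported in $\overline\Om_0$, the ray transform is
\[
Im(z):=\int_\R m(\gamma_z(t))\,dt.
\]

To measure singularities of the source, we use the wave packets
\[
\phi_z(y):=(\pi h)^{-d/4}\exp\Big(\frac{i(y-x)\cdot\xi}{h}-\frac{|y-x|^2}{2h}\Big),\qquad z=(x,\xi)\in\R^{2d},\quad 0<h\le1.
\]
We recall three standard facts \cite{Ma}. First,
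\begin{equation}\label{E:frame}
\la u,v\ra=(2\pi h)^{-d}\int_{\R^{2d}}\la u,\phi_z\ra\la\phi_z,v\ra\,dz.
\end{equation}
Second, $\|\phi_z\|_{H^s}\le C_sh^{-s}$ for every real $s$, locally uniformly on $\{\xi\ne0\}$. Third, if $z_0\in\R^d\times\Sp$ is not in $\WF(f)$, then $\la f,\phi_z\ra=O(h^\infty)$ uniformly for $z$ near $z_0$.

\begin{definition}\label{D:rough}
A source $f$ is \emph{rough} on a compact set $Z\subset\Om_0\times\Sp$ if there is $a>0$ with the following property. For all sufficiently small dyadic $h$ and every $z_0\in Z$, there is $z$ such that
\[
|z-z_0|\le h^{1/4}\qquad\text{and}\qquad |\la f,\phi_z\ra|\ge h^a.
\]
\end{definition}

Roughness implies $Z\subset\WF(f)$ and is a quantitative form of this inclusion. It does not involve the speed. Proposition~\ref{P:ae} shows that it holds for almost every $f\in\X_s$.

Our hypotheses concern the true pair $(n,f)$ and a compact set $Z$ of doubly visible directions.
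\begin{enumerate}[label=(H\arabic*),leftmargin=4em]
\item \emph{The source problem is stable:} $\|e\|_{L^2}\le C\|\Lo_ne\|_{L^2(\Gamma)}$ for all $e\in\X_0$.
\item \emph{The ray transform on $Z$ is stable with finite loss:} for every $\eps\in(0,1)$ there are $k$ and $C$ such that
\[
\|m\|_{L^2}\le C\,\big(\sup_Z|Im|\big)^{1-\eps}\,\|m\|_k^{\eps}
\]
for all $m\in W^{k,\infty}$ supported in $K$.
\item \emph{The source $f$ is rough on $Z$.}
\end{enumerate}
By \cite[Theorem 3.4]{HN} and \cite{SU09}, (H1) holds under the visibility condition, which asks that for each point of $\overline\Om_0\times\Sp$ at least one of the two rays reach the interior of $S$ before time $T$.

\begin{remark}\label{R:ex}
Hypotheses (H1) and (H2) hold in the following two settings.
\begin{enumerate}[label=(\alph*)]
\item \emph{Complete data.} Let $n$ be simple, $S=\pd\Om$, and $T$ larger than the length of every geodesic in $\overline\Om$. Take $Z=\Sigma\times\Sp$, where $\Sigma\subset\Om_0$ is compact and meets every geodesic through $K$. For example, $\Sigma$ can be $K$ or a closed surface enclosing $K$. The visibility condition holds. For simple metrics one has $\|m\|_{L^2}\le C\|Im\|_{H^1}$ on the manifold of geodesics \cite{Mu,AS}. Interpolating this norm between $L^2$ and $H^k$, and using $\|Im\|_{H^k}\le C\|m\|_k$, gives (H2).
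\item \emph{A bowl of detectors.} Let $d\ge3$, $n=1$, $\Om=\{|x|<1\}$, $\Om_0=\{|x|<r\}$ and $T>2$. Let $S=\pd\Om\cap\{x_d\le b\}$ with $r<b<1$. Every chord through $\overline\Om_0$ has an end in $\{x_d\le r\}$, so the visibility condition holds. The set $Z=K\times\{\xi\in\Sp:\xi_d=0\}$ is doubly visible. Every frequency is orthogonal to some such $\xi$, so the Fourier slice theorem gives $\sup|\hat m|\le C\sup_Z|Im|$. This bounds $\|m\|_{H^{-d}}$, and interpolation gives (H2).
\end{enumerate}
\end{remark}

\section{Stability analysis}\label{S:stab}

\begin{theorem}\label{T:local}
Let $n$ be a smooth index and $f\in\X_1$, and assume {\rm(H1)--(H3)}. For every $\theta\in(0,1)$ there is an integer $k$ with the following property. For every $M$ there are $\eps_0,C>0$ such that
\begin{equation}\label{E:main}
\|\tilde n-n\|_{L^\infty}+\|\tilde f-f\|_{L^2}\le C\,\|\Lo_{\tilde n}\tilde f-\Lo_nf\|_{L^2(\Gamma)}^\theta
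\end{equation}
for all $(\tilde n,\tilde f)\in\D_{k,1}(M)$ with $\|\tilde n-n\|_{L^\infty}\le\eps_0$.
\end{theorem}

The competing source $\tilde f$ need not be rough or close to $f$. The constants depend on the true pair $(n,f)$.

The idea is that a singularity of $f$ is observed at both ends of its geodesic. A change of the source affects the two observations alike, whereas a change of the speed alters the sum of their arrival times. We will test the equation with waves that isolate the second effect.

Until the end of the proof, we write
\[
q=\tilde n-n,\qquad m=q/n,\qquad w=\tilde p-p,\qquad \delta=\|w\|_{L^2(\Gamma)}.
\]
By (H1) and \eqref{E:lip},
\[
\|\tilde f-f\|_{L^2}\le C\|\Lo_n\tilde f-\Lo_nf\|_{L^2(\Gamma)}\le C\delta+C\|\Lo_n\tilde f-\Lo_{\tilde n}\tilde f\|_{L^2(\Gamma)}\le C(\delta+\|m\|_0).
\]
A second use of \eqref{E:lip} gives
\begin{equation}\label{E:w}
\|\tilde f-f\|_{L^2}+\|w\|_*\le C(\delta+\|m\|_0).
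\end{equation}
It remains to estimate $m$.

\subsection{Eliminating the source with the adjoint equation}

Let $Z'\subset\Om_0\times(\R^d\setminus0)$ be a small closed tubular neighborhood of $Z$ in $\R^{2d}$. Choose a classical pseudodifferential operator $\Psi$ of order zero with three properties: its kernel is compactly supported in $\Om_0\times\Om_0$, its principal symbol equals $1$ on $Z'$, and its wave front set consists of doubly visible directions. By compactness, the exit times on this wave front set are less than some $T'<T$. Fix an even $\chi\in C_0^\infty(-T,T)$ equal to $1$ on $[-T',T']$, and $\beta\in C_0^\infty(\Om)$ equal to $1$ on $\overline\Om_0$. With $A=-n^{-1}\Delta$, define
\begin{equation}\label{E:Q}
\Qo_m\phi:=\beta n\int_0^T\cos(t\sqrt A)\,m\,\pd_t^2\big(\chi(t)\cos(t\sqrt A)\Psi\phi\big)\,dt.
\end{equation}

\begin{lemma}\label{L:test}
There is $N_0$ such that, for every $N\ge0$ and every Schwartz function $\phi$,
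\[
|\la f,\Qo_m\phi\ra|\le C\|\phi\|_{H^{N_0}}\big(\delta+\|m\|_0\|w\|_*\big)+C_N\|\phi\|_{H^{-N}}\|w\|_*.
\]
\end{lemma}

\begin{proof}
Put $v=\cos(t\sqrt A)\Psi\phi$. On $\Om\times[0,T]$, let $V_-=\chi v$. Outside $\Om$, let $V_+$ solve the constant speed wave equation with Dirichlet data $\chi v$ and zero Cauchy data at $t=T$. Let $V$ be the continuous function formed by $V_\pm$, and put
\[
r:=n(2\chi'v_t+\chi''v)\big|_{\Om\times[0,T]},\qquad b:=(\pd_\nu V_--\pd_\nu V_+)\big|_{\pd\Om\times[0,T]},
\]
where $\nu$ is the outer normal. Test the weak form of the equation for $\tilde p$ with $\bar V$, and integrate by parts on each side of $\pd\Om$. No terms arise at $t=T$. None arise at $t=0$, because $\tilde p_t(0)=0$ and $\tilde f$ is supported in $\Om$, where $V_t(0)=0$. Therefore,
\[
\int_0^T\!\!\int_K q\,\tilde p\,\bar V_{tt}+\int_0^T\!\!\int_\Om\tilde p\,\bar r+\int_0^T\!\!\int_{\pd\Om}\tilde p\,\bar b=0.
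\]
The same identity holds for $p$ without the first term. Subtract it and write $\tilde p=p+w$ in the first term. Since $\cos(t\sqrt A)$ is self-adjoint on $L^2(n\,dx)$, this gives
\begin{equation}\label{E:id}
\la f,\Qo_m\phi\ra=\int_0^T\!\!\int_K q\,p\,\bar V_{tt}
=-\int_0^T\!\!\int_K q\,w\,\bar V_{tt}-\int_0^T\!\!\int_\Om w\,\bar r-\int_0^T\!\!\int_{\pd\Om}w\,\bar b .
\end{equation}
Well-posedness of the two wave problems bounds the $L^2$ norms of $V_{tt}|_K$ and $b$ by $C\|\phi\|_{H^{N_0}}$, for some $N_0$.

Now let $\phi$ be any distribution. The singularities of $v$ follow rays issued from the wave front set of $\Psi$. For $t\ge0$, these rays cross $\pd\Om$ transversally within a fixed compact subset of the interior of $\Gamma$, and they have left $\overline\Om$ by time $T'$. Thus $r$ is smooth. The Dirichlet data of $V_+$ are singular only at the crossing points, in the hyperbolic region. By the geometric optics construction for such data \cite[Chapter IX]{Ta}, the singularities of $V_+$ lie on rays that leave the boundary at those points as $t$ decreases. These rays do not return, since $\Om$ is convex. Hence $b$ is smooth outside the same compact subset of $\Gamma$. The closed graph theorem yields
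\[
\|r\|_{L^2}+\|b\|_{L^2((\pd\Om\times[0,T])\setminus\Gamma)}\le C_N\|\phi\|_{H^{-N}}.
\]
Inserting these bounds into \eqref{E:id} proves the lemma.
\end{proof}

\subsection{Microlocal analysis of the operator $\Qo_m$}

\begin{lemma}\label{L:symbol}
If $m$ is smooth and supported in $\overline\Om_0$, then $\Qo_m$ is a classical pseudodifferential operator of order two with compactly supported kernel. On $Z'$ its principal symbol is
\[
\sigma_m(x,\xi)=-\tfrac14|\xi|^2\,Im(x,\xi/|\xi|).
\]
\end{lemma}

\begin{proof}
By finite speed of propagation, we may replace $\R^d$ in \eqref{E:Q} by a large flat torus. There $\sqrt A$ is a classical pseudodifferential operator with principal symbol $n^{-1/2}|\xi|$. Put $U(t)=e^{it\sqrt A}$. The terms of \eqref{E:Q} containing $\chi'$ or $\chi''$ are smoothing, for the same reason that $r$ is smooth above. The remaining integrand is even in $t$, so modulo smoothing operators,
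\[
\Qo_m=-\frac{\beta n}{8}\int_\R\chi(t)\,\big(U(t)+U(-t)\big)\,m\,\big(U(t)+U(-t)\big)\,dt\;A\Psi.
\]
By Egorov's theorem \cite[Chapter VIII]{Ta}, $m_t=U(t)mU(-t)$ is a smooth family of operators of order zero. Its principal symbol is $m$ transported along the geodesic flow. Each of the integrals $\int\chi(t)m_{\pm t}\,dt$ therefore has principal symbol $Im$ on the wave front set of $\Psi$. These two terms give the stated symbol.

The other two terms are $\int\chi(t)m_{\pm t}U(\pm2t)\,dt$. On the orthogonal complement of the constants, we have $U(2t)=(2i)^{-1}\pd_tU(2t)A^{-1/2}$. Each integration by parts in $t$ thus gains one derivative, and these terms are smoothing.
\end{proof}

We now use the source to read off the symbol. The difficulty is that $f$ may be far more singular elsewhere than near a given point of $Z$. We handle this by moving to a point at which the wave packet coefficient of $f$ dominates its neighbors.

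\begin{lemma}\label{L:lower}
Assume {\rm(H3)}, with exponent $a$. There are $l\ge1$ and $h_0,C>0$ with the following property. For every $z_0\in Z$ and every dyadic $h\le h_0$, there is $z\in Z'$ such that
\[
|Im(z_0)|\le Ch^{1/4}\|m\|_l+4h^{2-a}\,|\la f,\Qo_m\phi_z\ra|
\]
for all $m\in W^{l,\infty}$ supported in $K$.
\end{lemma}

\begin{proof}
Fix an integer $N>4a$, and write $\omega(z)=1+|z|/\sqrt h$. For each smooth $m$ supported in $\overline\Om_0$, Lemmas~\ref{L:symbol} and~\ref{L:packet} show that the quantities
\[
h^{-1/2}\,\omega(z-z')^{N+2d+1}\,\big\la(h^2\Qo_m-\sigma_m(z))\phi_z,\phi_{z'}\big\ra,\qquad 0<h\le1,\ z\in Z',\ z'\in\R^{2d},
\]
are bounded. Each of them is a continuous linear functional of $m$ on the Fr\'echet space of such functions. By the Banach--Steinhaus theorem, there are $l\ge1$ and $C$ such that
\begin{equation}\label{E:kernel}
\big|\big\la(h^2\Qo_m-\sigma_m(z))\phi_z,\phi_{z'}\big\ra\big|\le Ch^{1/2}\|m\|_l\;\omega(z-z')^{-N-2d-1}.
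\end{equation}
Mollification extends this bound to all $m\in W^{l,\infty}$ supported in $K$.

Put $\Phi(z)=\la f,\phi_z\ra$, so that $|\Phi|\le\|f\|_{L^2}$. By (H3), there is $z_1$ with $|z_1-z_0|\le h^{1/4}$ and $|\Phi(z_1)|\ge h^a$. Let $z$ maximize $|\Phi(z)|\,\omega(z-z_1)^{-N}$ over $\R^{2d}$. Comparison with $z_1$ gives
\[
|\Phi(z)|\ge h^a,\qquad \omega(z-z_1)^N\le\|f\|_{L^2}\,h^{-a}.
\]
Since $a/N<1/4$, it follows for small $h$ that $|z-z_0|\le2h^{1/4}$ and $z\in Z'$. Maximality and the inequality $\omega(z'-z_1)\le\omega(z-z_1)\,\omega(z'-z)$ also give
\[
|\Phi(z')|\le|\Phi(z)|\,\omega(z'-z)^N\qquad\text{for all }z'\in\R^{2d}.
\]
Combining this with \eqref{E:frame} and \eqref{E:kernel}, we find
\[
\big|h^2\la f,\Qo_m\phi_z\ra-\sigma_m(z)\Phi(z)\big|\le Ch^{1/2}\|m\|_l\,|\Phi(z)|\;h^{-d}\!\int\omega(z'-z)^{-2d-1}dz'.
\]
The factor $h^{-d}\int\omega^{-2d-1}dz'$ is a constant. Moreover, $|\sigma_m(z)-\sigma_m(z_0)|\le Ch^{1/4}\|m\|_1$. Divide by $|\Phi(z)|\ge h^a$ and use $|\sigma_m(z_0)|=\frac14|Im(z_0)|$ to conclude.
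\end{proof}

\subsection{Proof of Theorem~\ref{T:local}}

Put $\kappa=\sup_Z|Im|$. Apply Lemma~\ref{L:test} with $\phi=\phi_z$ and $N=a$, and use \eqref{E:w} and the boundedness of $\|m\|_0$. This gives
\[
|\la f,\Qo_m\phi_z\ra|\le Ch^{-N_0}\big(\delta+\|m\|_0^2\big)+Ch^a\|m\|_0.
\]
With $N_1=N_0+a$, Lemma~\ref{L:lower} then yields, for all dyadic $h\le h_0$,
\begin{equation}\label{E:basic}
\kappa\le Ch^{1/4}\|m\|_l+Ch^{-N_1}\big(\delta+\|m\|_0^2\big).
\end{equation}
The numbers $l$ and $N_1$ do not depend on $k$. Choose $\eps>0$ so small that
\[
(2+8N_1)\,\eps\le\frac12,\qquad \frac{1-\eps}{1+8N_1\eps}\ge\theta.
\]
The Gagliardo--Nirenberg inequality gives $\|m\|_l\le C\|m\|_{L^2}^{1-\eps/2}\|m\|_k^{\eps/2}$ for large $k$. Together with (H2), applied with $\eps/2$, this lets us fix $k\ge l$ so that
\begin{equation}\label{E:interp}
\|m\|_l\le C\kappa^{1-\eps}\qquad\text{on }\D_{k,1}(M).
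\end{equation}

If $\kappa=0$, then $m=0$ and \eqref{E:w} suffices. Otherwise $0<\kappa\le C\eps_0$. For small $\eps_0$, we may choose a dyadic $h\le h_0$ with $\frac12\kappa^{8\eps}<h\le\kappa^{8\eps}$. Then \eqref{E:basic} and \eqref{E:interp} give
\[
\kappa\le C\kappa^{1+\eps}+C\kappa^{3/2}+C\kappa^{-8N_1\eps}\delta.
\]
If $\eps_0$ is small enough, the first two terms on the right can be absorbed. Hence $\kappa^{1+8N_1\eps}\le C\delta$. Since $\delta$ is bounded on $\D_{k,1}(M)$, \eqref{E:interp} gives $\|m\|_0\le C\delta^\theta$. Now \eqref{E:w} completes the proof. \qed

\subsection{Global stability for complete data}

With complete data, the competing index can be far from $n$ and need not be simple. Call a smooth index \emph{$T$-nontrapping} if all its geodesics in $\overline\Om$ are shorter than $T$.

\begin{theorem}\label{T:global}
Let $S=\pd\Om$, let $n$ be simple and $T$-nontrapping, and let $f\in\X_1$. Let $Z=\Sigma\times\Sp$ be as in Remark~\ref{R:ex}(a).
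\begin{enumerate}[label=(\alph*)]
\item Suppose $Z\subset\WF(f)$. If $\tilde n$ is $T$-nontrapping, $\tilde f\in\X_1$ and $\Lo_{\tilde n}\tilde f=\Lo_nf$, then $\tilde n=n$ and $\tilde f=f$.
\item Suppose $f$ is rough on $Z$. Let $\mathcal N$ be a set of $T$-nontrapping indices that is compact in $C^\infty$. For every $\theta\in(0,1)$ and every $M$, there is $C$ such that \eqref{E:main} holds for all $\tilde n\in\mathcal N$ and all $\tilde f\in\X_1$ with $\|\tilde f\|_{H^1}\le M$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a)} Uniqueness for the exterior Dirichlet problem and evenness in time give $\tilde p=p$ outside $\Om$ for $|t|<T$.

Let $\mathcal B$ be the set of unit vectors at $\pd\Om$ that point strictly inward, with the measure $d\mu=|\zeta\cdot\nu|\,dS\,d\zeta$. For $\zeta\in\mathcal B$, let $\gamma_\zeta$ be the geodesic entering with velocity $\zeta$ at time $0$. Denote its length in $\Om$ by $\ell(\zeta)$ and its exit vector by $\alpha(\zeta)$. Put
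\[
E(\zeta):=\{s:(\gamma_\zeta(s),\dot\gamma_\zeta(s))\in\WF(f)\},
\]
where vectors and covectors are identified. This is a compact subset of $(0,\ell(\zeta))$. Tildes denote the same objects for $(\tilde n,\tilde f)$. Both metrics are Euclidean near $\pd\Om$, so by Liouville's theorem $\varkappa:=\tilde\alpha^{-1}\circ\alpha$ is a bijection of $\mathcal B$ preserving $\mu$. Santal\'o's formula reads
\begin{equation}\label{E:santalo}
\int_{\mathcal B}\int_0^{\ell(\zeta)}u(\gamma_\zeta(s))\,ds\,d\mu=|\Sp|\int_\Om u\,n^{d/2}\,dx,
\end{equation}
and likewise for $\tilde n$.

\emph{Step 1: comparing singularities.} The null bicharacteristic over $t\mapsto\gamma_\zeta(s+t)$ lies in $\WF(p)$ if and only if $s\in E(\zeta)$. For $0<s<T$ and $-T<t<-s$, this ray is outside $\overline\Om$ and coincides with $t\mapsto\tilde\gamma_\zeta(s+t)$. Hence $E(\zeta)=\tilde E(\zeta)$. The same argument at the outgoing end, for positive times, gives $\ell(\zeta)-E(\zeta)=\tilde\ell(\varkappa\zeta)-\tilde E(\varkappa\zeta)$. Thus
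\[
E(\varkappa\zeta)=E(\zeta)+\tilde\ell(\varkappa\zeta)-\ell(\zeta).
\]
Put $\tau(\zeta)=\max E(\zeta)$, and $\tau(\zeta)=0$ if $E(\zeta)$ is empty. This function is bounded and upper semicontinuous. If $E(\zeta)$ is empty, then $\gamma_\zeta$ misses $\Sigma$, and hence misses $K$. In that case $\varkappa\zeta=\zeta$ and $\tilde\ell(\zeta)=\ell(\zeta)$. So on all of $\mathcal B$,
\begin{equation}\label{E:cob}
\tilde\ell\circ\varkappa-\ell=\tau\circ\varkappa-\tau.
\end{equation}
Integrating over $\mathcal B$ and using \eqref{E:santalo}, we obtain
\begin{equation}\label{E:vol}
\int_\Om\tilde n^{d/2}\,dx=\int_\Om n^{d/2}\,dx.
\end{equation}

\emph{Step 2: comparing distances.} Let $\rho,\tilde\rho$ be the two distance functions on $\pd\Om\times\pd\Om$. We claim that $\rho\le\tilde\rho$. If not, $\rho-\tilde\rho$ has a positive maximum at a point $(x,y)$ with $x\ne y$. By strict convexity, a shortest $\tilde n$-path from $x$ to $y$ is a geodesic $\tilde\gamma$ transversal to $\pd\Om$.

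Deform $\tilde\gamma$ smoothly to join nearby boundary points, and let $\Lambda$ be the $\tilde n$-length of the deformed curve. Then $\Lambda\ge\tilde\rho$, with equality at $(x,y)$. Since $n$ is simple, $\rho-\Lambda$ is smooth near $(x,y)$, and it has a local maximum there. By the first variation formula, $\tilde\gamma$ and the $n$-geodesic from $x$ to $y$ have the same tangential velocities at both ends. They therefore have the same entry vector $\zeta$ and the same exit vector. Thus $\varkappa\zeta=\zeta$, and \eqref{E:cob} gives $\tilde\ell(\zeta)=\ell(\zeta)$. This contradicts $\tilde\rho(x,y)<\rho(x,y)$.

\emph{Step 3: conclusion.} Put $u=(\tilde n/n)^{1/2}$. The geodesics of $n$ are minimizing, so Step 2 gives $\ell(\zeta)\le\int_0^{\ell(\zeta)}u(\gamma_\zeta(s))\,ds$. With $dV=n^{d/2}dx$, formula \eqref{E:santalo}, H\"older's inequality and \eqref{E:vol} yield
\[
V(\Om)\le\int_\Om u\,dV\le V(\Om)^{1-1/d}\Big(\int_\Om u^d\,dV\Big)^{1/d}=V(\Om).
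\]
Equality in H\"older's inequality forces $u$ to be constant, so $u=1$. Finally, (H1) gives $\tilde f=f$.

\medskip\noindent\textbf{(b)} After enlarging $M$, all pairs in question lie in $\D_{k,1}(M)$, with $k$ from Theorem~\ref{T:local}. That theorem covers the pairs with $\|\tilde n-n\|_0\le\eps_0$. Those with $\|\tilde n-n\|_0\ge\eps_0$ form a compact set in $L^\infty\times L^2$. On this set the data misfit is continuous by \eqref{E:lip} and positive by (a). It therefore has a positive lower bound, while the left side of \eqref{E:main} is bounded.
\end{proof}

\begin{remark}
We note two consequences.
\begin{enumerate}[label=(\alph*)]
\item Take $\Sigma=K$. By Proposition~\ref{P:ae}, the conclusions of Theorem~\ref{T:global} hold for almost every $f\in\X_s$, for each finite $s\ge1$. The exceptional set does not depend on $n$.
\item Suppose that the true pair lies in the class of part (b), and that the data are known up to an error $\delta$ in $L^2(\Gamma)$. Then every minimizer of the misfit over that class is within $C\delta^\theta$ of $(n,f)$.
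\end{enumerate}
\end{remark}

\subsection{Smooth sources revisited}

Some condition on the singularities of $f$ is necessary. The next proposition is a nonlinear form of the instability found in \cite{SU13}.

\begin{prop}\label{P:smooth}
Let $n$ be a smooth index and $f\in\X_1$. Suppose that $p$ is smooth on $U\times[-T,T]$ for some nonempty open set $U\subset K$, as happens when $f$ is smooth. Then, for every $k\ge1$ and all large $M$, the conclusion of Theorem~\ref{T:local} fails for every $\theta>1/2$.
\end{prop}

\begin{proof}
Take a real $\beta\in C_0^\infty(U)$, not identically zero. Put $q=\lambda^{-k}\beta\cos(\lambda x_1)$, $\tilde n=n+q$ and $P=n\pd_t^2-\Delta$. Define
\[
b_{-1}=0,\qquad b_0=-\beta p_{tt},\qquad b_{j+1}=2i\,\pd_{x_1}b_j-Pb_{j-1},
\]
and
\[
w=\lambda^{-k-2}\operatorname{Re}\Big(e^{i\lambda x_1}\sum_{j=0}^k\lambda^{-j}b_j\Big).
\]
The function $w$ is even in $t$ and supported in $U$. The recursion gives $Pw=-qp_{tt}+O(\lambda^{-2k-1})$ uniformly. Hence
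\[
(\tilde n\pd_t^2-\Delta)(p+w)=qp_{tt}+Pw+qw_{tt}=O(\lambda^{-2k-1}),
\]
with the error supported in $U$. Put $\tilde f=f+w(0)$. The pairs $(\tilde n,\tilde f)$ lie in a fixed class $\D_{k,1}(M)$ as $\lambda\to\infty$. Since $w$ vanishes on $\pd\Om$, the energy estimate and the trace theorem give $\|\Lo_{\tilde n}\tilde f-\Lo_nf\|_{L^2(\Gamma)}\le C\lambda^{-2k}$. On the other hand, $\|q\|_0$ is comparable to $\lambda^{-k}$.
\end{proof}

\section{An iterative method for joint reconstruction}\label{S:iter}

Write $X=(n,f)$ and $\Fo(X)=\Lo_nf$, and put $\|(q,e)\|=\|q\|_{L^\infty}+\|e\|_{L^2}$. The linearization $\Fo'(X)(q,e)$ is the restriction to $\Gamma$ of the solution of
\[
n\dot p_{tt}-\Delta\dot p=-q\,p_{tt},\qquad \dot p(0)=e,\quad \dot p_t(0)=0.
\]
By Lemma~\ref{L:energy}, it is bounded into $L^2(\Gamma)$ for this norm.

\begin{lemma}\label{L:taylor}
There is $\alpha_0=\alpha_0(M)$ such that, for all $X_1,X_2\in\D_{k,2}(M)$,
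\[
\|\Fo(X_2)-\Fo(X_1)-\Fo'(X_1)(X_2-X_1)\|_{L^2(\Gamma)}\le\alpha_0\|X_2-X_1\|^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $(q,e)=X_2-X_1$ and $w=p_2-p_1$. Then $(n_1\pd_t^2-\Delta)w=-q\,\pd_t^2p_2$, and $\|\pd_t^2p_2(t)\|_{L^2}\le C\|f_2\|_{H^2}$. The energy estimate and interpolation between $L^2$ and $H^2$ give
\[
\sup_{0\le t\le T}\|w_t\|_{L^2}\le C(\|e\|_{H^1}+\|q\|_0)\le C\big(\|e\|_{L^2}^{1/2}+\|q\|_0\big).
\]
The remainder $w-\dot p$ solves the problem of Lemma~\ref{L:energy} with index $n_1$, zero initial data and $G=-qw_t$. Since $\D_{k,2}(M)$ is bounded, the claim follows.
\end{proof}

Fix $\alpha\ge\alpha_0$. Given data $g^\delta$ and a starting point $X_0\in\D_{k,2}(M)$, let $X_{j+1}$ be any minimizer over $\D_{k,2}(M)$ of
\begin{equation}\label{E:GN}
J_j(X):=\big\|\Fo(X_j)+\Fo'(X_j)(X-X_j)-g^\delta\big\|_{L^2(\Gamma)}+\alpha\|X-X_j\|^{3/2}.
\end{equation}
Each step minimizes a continuous convex function over a compact convex set, so it is well defined. It uses neither the set $Z$ nor the location of the singularities of $f$.

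\begin{theorem}\label{T:GN}
Let $X^\dagger=(n,f)$ satisfy the hypotheses of Theorem~\ref{T:local}. Let $\theta\in(2/3,1)$, let $k$ be as in that theorem, and assume $X^\dagger\in\D_{k,2}(M)$. There are $r,\delta_0,C>0$ with the following property. If $\|X_0-X^\dagger\|\le r$ and $\|g^\delta-\Fo(X^\dagger)\|_{L^2(\Gamma)}\le\delta\le\delta_0$, then
\[
\|X_j-X^\dagger\|\le C\max\big\{2^{-(3\theta/2)^j},\ \delta^\theta\big\}\qquad\text{for all }j\ge0.
\]
\end{theorem}

\begin{proof}
Put $\eta_j=\|X_j-X^\dagger\|$ and $\lambda=3\theta/2>1$. Lemma~\ref{L:taylor}, used at $X_{j+1}$ and at $X^\dagger$, gives
\begin{equation}\label{E:desc}
\|\Fo(X_{j+1})-g^\delta\|_{L^2(\Gamma)}\le J_j(X_{j+1})\le J_j(X^\dagger)\le\delta+2\alpha\eta_j^{3/2}.
\end{equation}
Since $\alpha\|X_{j+1}-X_j\|^{3/2}\le J_j(X_{j+1})$, we also have $\eta_{j+1}\le3\eta_j+(\delta/\alpha)^{2/3}$. Take $r$ and $\delta_0$ so small that $3r+(\delta_0/\alpha)^{2/3}\le\eps_0$. If $\eta_j\le r$, then Theorem~\ref{T:local} applies to $X_{j+1}$, and \eqref{E:desc} yields
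\[
\eta_{j+1}\le C\big(2\delta+2\alpha\eta_j^{3/2}\big)^\theta\le C_1\max\{\eta_j^{\lambda},\delta^\theta\}.
\]
Put $B=C_1^{1/(\lambda-1)}$. Decrease $r$ and then $\delta_0$ so that $Br\le1/2$ and $C_1\delta_0^\theta\le r$. The last estimate reads
\[
B\eta_{j+1}\le\max\{(B\eta_j)^\lambda,\ BC_1\delta^\theta\}.
\]
By induction, $\eta_j\le r$ and $B\eta_j\le\max\{2^{-\lambda^j},BC_1\delta^\theta\}$ for all $j$.
\end{proof}

\begin{remark}
For exact data, the iterates converge superlinearly to both unknowns. For noisy data, they reach the accuracy $C\delta^\theta$ after $O(\log\log(1/\delta))$ steps and retain it, so no stopping rule is needed. The threshold $\theta>2/3$ is out of reach for smooth sources by Proposition~\ref{P:smooth}.
\end{remark}

\section{Conclusion and outlook}

We have shown that one photoacoustic measurement determines the speed and the source with nearly Lipschitz stability, provided that enough geodesics carry singularities of the source. This holds for almost every source of finite smoothness, and it gives a superlinearly convergent method for complete and limited view data.

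We do not settle uniqueness for every nonzero source. Smooth sources are not rough. Neither are sources that are piecewise $C^\infty$ across finitely many smooth interfaces, because their wave front sets are too small. For such sources, the gap between Theorem~\ref{T:local} and Proposition~\ref{P:smooth} remains open. Our proof also gives no explicit value for $k$ or for the radius of convergence $r$, and we have not tested the iteration numerically.

\appendix

\section{Pseudodifferential operators on wave packets}

\begin{lemma}\label{L:packet}
Let $\Qo$ be a classical pseudodifferential operator of order two with compactly supported kernel and principal symbol $\sigma$. Let $Z'\subset\R^d\times(\R^d\setminus0)$ be compact. For every $N$ there is $C_N$ such that
\[
\big|\big\la(h^2\Qo-\sigma(z))\phi_z,\phi_{z'}\big\ra\big|\le C_N\,h^{1/2}\big(1+|z-z'|/\sqrt h\big)^{-N}
\]
for all $z\in Z'$, $z'\in\R^{2d}$ and $0<h\le1$.
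\end{lemma}

\begin{proof}
Let $\sigma_{\rm full}$ be the full symbol of $\Qo$, and let $z=(x,\xi)$. The unitary map
\[
W u(y)=h^{-d/4}e^{i(y-x)\cdot\xi/h}\,u\big((y-x)/\sqrt h\big)
\]
sends $u_0(Y)=\pi^{-d/4}e^{-|Y|^2/2}$ to $\phi_z$. The operator $W^{-1}(h^2\Qo-\sigma(z))W$ has the symbol
\[
B(Y,H)=h^2\sigma_{\rm full}\big(x+\sqrt h\,Y,\ \xi/h+H/\sqrt h\big)-\sigma(z).
\]
It satisfies
\[
|\pd_Y^{\alpha}\pd_H^{\beta}B|\le C_{\alpha\beta}\,h^{1/2}(1+|Y|)(1+|H|)^{|\beta|+3}.
\]
For $|H|\le|\xi|/(2\sqrt h)$, this follows from the symbol estimates and the mean value theorem. For larger $|H|$, it follows from the symbol estimates and $h^{-1/2}\le C|H|$. Consequently, the functions $h^{-1/2}B(Y,D_Y)u_0$ form a bounded set in the Schwartz space. Up to a phase, $W^{-1}\phi_{z'}$ is the Gaussian $u_0$ translated in phase space by $(z'-z)/\sqrt h$. Its inner products with a bounded set of Schwartz functions decay faster than any power of that translation.
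\end{proof}

\section{Almost every source is rough}

A Borel subset of a separable Banach space is \emph{prevalent} if there is a Borel probability measure that gives full mass to each of its translates \cite{HSY}. This is the meaning of ``almost every'' above.

Let $Z\subset\Om_0\times\Sp$ be compact, and let $\beta\in C_0^\infty(\Om_0)$ equal $1$ near the projection of $Z$ to $\Om_0$. Regard $\Om$ as part of a flat torus. Let $e_j$ be a real orthonormal basis on the torus with $-\Delta e_j=\mu_je_j$. For $s\ge1$ and independent standard Gaussian variables $Y_j$, put
\[
G=\sum_j(1+\mu_j)^{-(s+d)/2}\,Y_j\,e_j.
\]
Since $\sum_j(1+\mu_j)^{-d}<\infty$, we have $\beta G\in\X_s$ almost surely.

\begin{prop}\label{P:ae}
For every $f_0\in\X_0$ and every $\eps>0$, the source $f=f_0+\eps\beta G$ is almost surely rough on $Z$, with $a=s+2d$. In particular, the sources that are rough on $Z$ are prevalent in $\X_s$.
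\end{prop}

\begin{proof}
For $z\in Z$ and small $h$, duality gives
\[
\mathbb E\,|\la\beta G,\phi_z\ra|^2=\|\beta\phi_z\|_{H^{-s-d}}^2\ge\frac{\|\beta\phi_z\|_{L^2}^4}{\|\beta\phi_z\|_{H^{s+d}}^2}\ge c\,h^{2(s+d)}.
\]
So the real or the imaginary part of $\la f,\phi_z\ra$ is Gaussian with standard deviation at least $c\,\eps h^{s+d}$. Whatever its mean, the probability that $|\la f,\phi_z\ra|<h^{s+2d}$ is at most $C_\eps h^d$.

The set $Z$ has an $h^{1/4}$-net with at most $Ch^{-d/2}$ points. The probability that the lower bound fails at some point of this net is at most $C_\eps h^{d/2}$. This is summable over dyadic $h$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\end{document}
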